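\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\co}{\mathrm{CO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{openq}{Open Question}

\begin{document}

\title{Mutual information and secret key length agree up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Romashchenko and Zimand proved that the longest secret key obtainable by public discussion from two $n$-bit strings has length equal to their algorithmic mutual information, up to $O(\log n)$. We prove such a characterization with precision $O(1)$, using prefix complexity conditional on the public parameters. If each party knows the complexity of its own string, then for every requested length $m\le I(x:y)$ one message yields an $m$-bit key, with error probability $\eps$ and randomness deficiency $2\log(1/\eps)+O(1)$. This deficiency is optimal, and no protocol extracts more than the mutual information of its inputs plus a constant. We also obtain constant precision for any fixed number of parties. Secrecy is measured against an adversary who knows the transcript and its complexity; we show that a logarithmic error is unavoidable if she knows only the transcript. Finally, we settle the question of Romashchenko and Zimand on deterministic protocols.
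\end{abstract}

\section{Introduction}

The mutual information of two strings is defined as the sum of their complexities minus the complexity of the pair. Romashchenko and Zimand~\cite{RZ19} gave this formula an operational meaning. If Alice holds $x$, Bob holds $y$, and both know the three complexities, then they can agree over a public channel on a secret key as long as the mutual information, and on no longer key. Both halves of this statement have an error term $O(\log n)$, where $n$ is the length of the inputs. The main laws of prefix complexity hold with an error $O(1)$, so one may ask whether this one does too.

An example shows one of the obstacles. Let $x=uwv$ and $y=uwv'$ be $n$-bit strings, where $u$ is the number $|v|$ written in binary, and all the parts are otherwise random. The mutual information is $|u|+|w|$. In the known general protocol Alice sends a fingerprint of about $|v|$ bits, from which Bob recovers $x$. The adversary sees the fingerprint, but she also sees \emph{how long it is}, and so she learns almost all of $u$. About $\log n$ bits of shared information are lost, however good the fingerprint may be. To avoid the loss Alice must hide the length of her fingerprint, and Bob must decode without being told where it ends.

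\subsection{Our contributions}

{\bf Characterization of mutual information.} Let $I(x:y)=K(x)+K(y)-K(x,y)$, where $K$ is prefix complexity conditional on the public parameters, which include $n$ and the error probability $\eps$. A key $z$ has \emph{randomness deficiency} at most $\delta$ if $K(z\mid t,K(t))\ge |z|-\delta$, where $t$ is the transcript.

\begin{theorem}[Main result, informal statement]\label{t:main}
\leavevmode
\begin{enumerate}
\item Suppose that Alice knows $x$, $K(x)$ and a number $m\le I(x:y)$, and Bob knows $y$ and $K(y)$. Then with probability $1-\eps$ they can agree on an $m$-bit key with deficiency $2\log(1/\eps)+O(1)$.
\item No protocol produces, with constant probability and deficiency $\delta$, a key whose length exceeds the mutual information of the parties' inputs by more than $\delta+O(1)$.
\item In the worst case over pairs, the deficiency in the first item is optimal up to $O(1)$.
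\end{enumerate}
\end{theorem}

Nothing here deteriorates as $n$ grows. The numbers $K(x)$ and $K(y)$ add only $O(1)$ to the mutual information of the inputs. So when the requested length is public, the first two items match and determine the longest key up to a constant (Corollary~\ref{c:threshold}).

\medskip
{\bf Three or more parties.} For any fixed number of parties we replace the $O(\log(n/\eps))$ error in the characterization of~\cite{RZ19} by $O(\log(1/\eps))$.

\medskip
{\bf The hypotheses are needed.} One would like to have constant precision with the secrecy condition of~\cite{RZ19}, in which the adversary knows only $t$; to give the parties nothing but $x$ and $y$; and to use no random bits. We show that each of these is impossible.
\begin{itemize}
\item Under the original secrecy condition, a deterministic protocol extracts a key of $\frac12\log n-O(1)$ bits from some pair of \emph{independent} strings. Thus the error term in the upper bound of~\cite{RZ19} is optimal for the definitions used there.
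\item If the requested length is withheld, or if both $K(x)$ and $K(y)$ are withheld, then on some pair with linear mutual information no more than $O(1)$ secret bits can be obtained reliably.
\item Open Question~2 of~\cite{RZ19} conjectures that random bits can be avoided for stochastic inputs, but not in general. We prove the second half. The first half is false for uniform protocols, which lose $\Omega(n)$ bits on some stochastic pairs, and true for protocols with $O(\log n)$ bits of advice depending on $n$.
\end{itemize}

\subsection{Related previous work}

\textbf{Related work.} In Shannon's framework the secret key capacity of memoryless sources was found by Ahlswede and Csisz\'ar~\cite{AC93} and Maurer~\cite{Mau93}, and for several parties by Csisz\'ar and Narayan~\cite{CN04}. For a single draw from an arbitrary distribution, Li and Anantharam~\cite{LA18} showed that the expected length of a variable-length key can come within a logarithmic gap of the mutual information.

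For individual strings the closest work is~\cite{RZ19}. Its rectangle inequality was extended in~\cite{RZ19b}. G\"urp{\i}nar and Romashchenko~\cite{GR20} found the worst-case communication complexity with private randomness, which answers Open Question~1 of~\cite{RZ19}; see~\cite{CR23,CRZ24,Rom25} for further results on communication. These papers work with logarithmic precision, and we know of no earlier improvement of the precision of the characterization. Zimand~\cite{Zim20} dispenses with side information when the adversary is space-bounded. Bauwens and Zimand~\cite{BZ23} proved that one-way compressors with computably bounded running time need random bits. Our lower bound on randomness has a similar form, but it covers interactive protocols that need not halt.

\medskip
\textbf{Our techniques.} The protocol follows the usual plan of reconciliation and hashing, in the form credited to Bauwens in~\cite[Section~3]{RZ19}. We pad the fingerprint with random bits, and each candidate in Bob's search carries its own guess of the fingerprint's length. Kraft's inequality then controls all the lengths at once.

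The upper bound is an interactive relative of Levin's conservation inequalities~\cite{Lev84}, stated as a bound on an exponential moment, as in~\cite{GTV01}. Like Tyagi and Watanabe~\cite{TW15}, we compare the true execution with one on independent inputs. A direct argument of this kind has to describe a normalizing factor, which costs logarithmically many bits. We describe only the discrepancy $g$ between this factor and the a priori probability of the transcript. This costs $O(\log g)$ bits and gains $g$.

The impossibility results use the cut-and-paste property of protocols (see~\cite{BJKS04}) and games against the enumeration of short programs. Such games go back to G\'acs's theorem on the complexity of complexity~\cite{Gac74,BS14}.

\medskip
\textbf{Roadmap.} Section~\ref{s:prelim} fixes the definitions, and Section~\ref{s:warm} isolates two simple arguments. Theorem~\ref{t:main} is proved in Section~\ref{s:main} and extended to more parties in Section~\ref{s:multi}. Section~\ref{s:needed} shows that the hypotheses are needed. Three technical lemmas are deferred to Section~\ref{s:tech}.

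\section{Preliminaries}\label{s:prelim}

\subsection{The basics of algorithmic information theory}

We write $C$ for plain and $K$ for prefix complexity. Logarithms are binary. We fix a \emph{public string} $p$, from which one can compute the input length $n$ and an integer $e\ge1$, and we put $\eps=2^{-e}$. \emph{The string $p$ is available to every algorithm and is implicit in the condition of every term $K$ and $I$.} Constants may depend on the universal machine, the protocol and the number of parties, but not on $p$ or the inputs. In particular, $K(u)\le|u|+O(1)$ when $|u|$ is computable from $p$.

Let $u^*=(u,K(u))$. For a tuple $x=(x_1,\dots,x_\ell)$ and $V\subseteq[\ell]$, let $x_V$ be the corresponding subtuple and $\bar V=[\ell]\setminus V$. We use the following standard facts~\cite{SUV17}, which also hold relative to any further condition.
\begin{enumerate}
\item[(K1)] \emph{Kraft's inequality and the coding theorem.} We have $\sum_u2^{-K(u\mid v)}\le1$. If $\nu(u\mid v)\ge0$ is lower semicomputable, then $K(u\mid v)\le-\log\nu(u\mid v)+O(1)$ for every $v$ such that $\sum_u\nu(u\mid v)\le1$. In particular, $\sum_v2^{-K(u,v)}=O(2^{-K(u)})$.
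\item[(K2)] \emph{The chain rule.} $K(u,v)=K(u)+K(v\mid u^*)+O(1)$. Hence $K(u^*)=K(u)+O(1)$, and $I(x:y)=K(y)-K(y\mid x^*)+O(1)$.
\item[(K3)] The number $K(x_V)$ has complexity $O(1)$ given $x^*$. Indeed, $K(x,K(x_V))\le K(x_V^*)+K(x\mid x_V^*)+O(1)=K(x)+O(1)$.
\item[(K4)] \emph{Submodularity.} $K(u,w)+K(v,w)\ge K(u,v,w)+K(w)-O(1)$.
\end{enumerate}

A tuple $x$ is \emph{$(\alpha,\beta)$-stochastic} if it belongs to a finite set $G$ with $\log|G|\le C(x)+\beta$ that is listed by a halting program of length at most $\alpha$.

A \emph{random hash} is the map $h(\xi)=\alpha\xi+\beta$ on the field with $2^N$ elements, for uniformly random $\alpha$ and $\beta$. It is specified by $2N$ random bits. For $\xi\ne\xi'$ the $N$-bit strings $h(\xi)$ and $h(\xi')$ are uniform and independent.

\subsection{Protocols and shared secret keys}

A protocol consists of one probabilistic machine for each party. The parties have private inputs and private coins, and they broadcast messages. The messages sent so far determine who speaks next and whether the conversation is over. At the end each party outputs a string. We place no bound on the time, the number of rounds or the number of coins, and a protocol need not halt.

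Let $P_j(t,z\mid w_j)$ be the probability that party $j$, with input $w_j$ and fed the other parties' messages from the complete transcript $t$, sends its own messages in $t$ and outputs $z$. This function is lower semicomputable. The probability of transcript $t$ and outputs $z_1,z_2,\dots$ equals
\begin{equation}\label{e:product}
\prod_jP_j(t,z_j\mid w_j).
\end{equation}
The parties \emph{agree on} $z$ if they all output $z$. The key has \emph{deficiency} at most $\delta$ if
\begin{equation}\label{e:secret}
K(z\mid t^*)\ge|z|-\delta .
\end{equation}

\begin{remark}
When $|z|$ is public, \eqref{e:secret} implies the condition $C(z\mid t)\ge|z|-O(\delta+1)$ used in~\cite{RZ19}, because $C(z\mid t)=|z|-d$ with $d\ge0$ gives $K(z\mid t)\le|z|-d+O(\log(d+2))$. When $|z|$ is not public, it counts as a part of the secret.
\end{remark}

\section{Warm-up: two simple arguments}\label{s:warm}

\textbf{Why a key is secret.} Suppose that the transcript has a fixed length and that all but $k$ of its bits are accounted for by fresh coins. Then it reveals only about $k$ bits, even if the number $k$ depends on the input.

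\begin{lemma}\label{l:secret}
Fix $x$ and $k$. Suppose that an execution uses a uniformly random string $r$ of $L-k$ bits and has a transcript $t$ of $L$ bits, where $L$ is computable from $p$. Outside an event of probability $\eps/2$, if a fixed algorithm computes $(x,r)$ from $(t,z)$, then
\[
K(z\mid t^*)\ge K(x)-k-e-O(1).
\]
\end{lemma}
\begin{proof}
We have $\sum_r2^{-K(x,r)}=O(2^{-K(x)})$. By Markov's inequality, $K(x,r)\ge K(x)+L-k-e-O(1)$ with probability at least $1-\eps/2$. Now use $K(t,z)\ge K(x,r)-O(1)$, $K(t)\le L+O(1)$ and (K2).
\end{proof}

\textbf{Why a key is short.} Let $w=(w_1,\dots,w_s)$. Applying (K4) $s-1$ times gives
\begin{equation}\label{e:submod}
K(w,z)+(s-1)K(z)\le\sum_{j=1}^sK(w_j,z)+O(1).
\end{equation}
If each party computes $z$ from its input alone, then $K(w_j,z)=K(w_j)+O(1)$. For $s=2$ we get $K(z)\le I(w_1:w_2)+O(1)$. In the general case we shall apply~\eqref{e:submod} relative to $t^*$.

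\section{Main results}\label{s:main}

\begin{theorem}[Lower bound]\label{t:lower}
There is a protocol with the following property. Let $x,y$ be $n$-bit strings and let $m$ be an integer with $0\le m\le I(x:y)$. If Alice's input is $(x^*,m)$ and Bob's input is $y^*$, then with probability at least $1-\eps$ they agree on an $m$-bit string $z$ such that
\[
K(z\mid t^*)\ge m-2\log(1/\eps)-O(1).
\]
The transcript is one message from Alice, of length $O(n+\log(1/\eps))$.
\end{theorem}

We state the upper bound for any number of parties, since the proof is the same.

\begin{theorem}[Upper bound]\label{t:upper}
Consider a protocol for $s\ge2$ parties and arbitrary inputs $w=(w_1,\dots,w_s)$. Let $P(t,z)$ be the probability that the transcript is $t$ and the parties agree on $z$. Then
\[
\sum_{t,z}P(t,z)\,2^{(s-1)K(z\mid t^*)}=O\Big(2^{K(w_1)+\dots+K(w_s)-K(w)}\Big).
\]
In particular, two parties agree on a key with $K(z\mid t^*)\ge I(w_1:w_2)+d$ with probability $O(2^{-d})$.
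\end{theorem}

\begin{theorem}[Optimal deficiency]\label{t:eps}
For every two-party protocol with inputs $x^*$ and $y^*$ there is a constant $c$ with the following property. For every $p$ with $e\ge c$ and $n\ge2e$ there are $n$-bit strings $x,y$ with $I(x:y)\ge n-c$ on which the probability of agreeing on a key with
\[
K(z\mid t)\ge n-2\log(1/\eps)+c
\]
is less than $1-\eps$.
\end{theorem}

Include $m=n-c$ in $p$ and note that $K(z\mid t^*)\le K(z\mid t)+O(1)$. Theorem~\ref{t:eps} then shows that the term $2\log(1/\eps)$ in Theorem~\ref{t:lower} cannot be lowered by more than a constant.

Theorem~\ref{t:lower} allows $m=I(x:y)$. If $m$ is known only to Alice, it is itself a piece of information that may be correlated with $y$, and Theorem~\ref{t:upper} gives the bound $I(x:y)+K(m\mid x^*)+O(1)$. If $m$ is public, the bounds coincide.

\begin{corollary}\label{c:threshold}
Fix $\eps\le1/2$. Let the public string be $p=(n,e,m)$, let the inputs be $x^*$ and $y^*$, and let $f(m)$ be the value of $I(x:y)$ for this $p$. Let $m_0$ be the largest $m\ge0$ with $f(m)\ge m$, or $0$ if there is none. A key of length $m_0$ can be obtained with error $\eps$ and deficiency $O(1)$. No protocol with error $\eps$ and deficiency $O(1)$ obtains a key of length greater than $m_0+O(1)$.
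\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{t:lower}, and is trivial for $m_0=0$. Since $I(x^*:y^*)=I(x:y)+O(1)$, Theorem~\ref{t:upper} shows that a length $m$ is attainable only if $m\le f(m)+O(1)$. Replacing $m$ by $m'$ in the condition changes a complexity by $O(\log(|m-m'|+2))$. So for $m>m_0$ we have $f(m)\le f(m_0+1)+O(\log(m-m_0+1))\le m_0+O(\log(m-m_0+1))$. Hence $m-m_0=O(1)$.
\end{proof}

The number $m_0$ differs from $C(x)+C(y)-C(x,y)$ by $O(\log n)$. It is related to prefix mutual information in the way that $C$ is related to $K$ by the formula $C(x)=\min\{m: K(x\mid m)\le m\}+O(1)$.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Put $a=K(x)$ and $\xi=(x,a,m)$. By (K3), the numbers $a$ and $I(x:y)$ have complexity $O(1)$ given $(x,y)^*$. To specify $m$ it then suffices to write $I(x:y)-m$ in unary. Therefore
\[
K(\xi\mid y^*)\le K(x,y)+\big(I(x:y)-m\big)-K(y)+O(1)=a-m+O(1).
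\]
Fix a constant $c$ such that, for all inputs allowed by the theorem,
\begin{equation}\label{e:true}
K(\xi\mid y^*)\le a-m+c,\qquad K(x,a)\le a+c,\qquad a\le n+c .
\end{equation}
A \emph{candidate} is a triple $\xi'=(x',a',m')$ with $|x'|=n$, $0\le a'\le n+c$ and $0\le m'\le a'+c$. Let
\[
k(\xi')=a'-m'+c+e+2 .
\]
Compute from $p$ a number $N=O(n+e)$ such that $N\ge n+2c+e+2$ and candidates can be encoded by $N$-bit strings.

\emph{Step 1.} Alice chooses a random hash $h$ and puts $k=k(\xi)$. She forms an $N$-bit string $\phi$ from the first $k$ bits of $h(\xi)$, followed by $N-k$ fresh random bits. She sends $t=(h,\phi)$. Her key $z$ consists of the next $m$ bits of $h(\xi)$.

\emph{Step 2.} Say that a candidate $\xi'$ \emph{fits} if $h(\xi')$ and $\phi$ have the same first $k(\xi')$ bits. Its \emph{key} consists of the next $m'$ bits of $h(\xi')$. Bob enumerates the candidates with $K(\xi'\mid y^*)\le a'-m'+c$ until he finds one that fits, and outputs its key.

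\emph{Agreement.} By~\eqref{e:true} Bob's enumeration contains $\xi$, which fits. For $\xi'\ne\xi$ the string $h(\xi')$ is uniform and independent of $(\phi,z)$. So another candidate in the enumeration fits with probability
\[
2^{-k(\xi')}\le2^{-K(\xi'\mid y^*)}\,\eps/4 .
\]
By Kraft's inequality Bob finds $\xi$ with probability at least $1-\eps/4$.

\emph{Secrecy.} Given $(t,z)$, enumerate the candidates with $m'=|z|$ and $K(x',a')\le a'+c$, and look for one that fits and has key $z$. The true candidate qualifies. Any other candidate in this enumeration qualifies with probability
\[
2^{-k(\xi')-m}=2^{-a'-c-e-2}\le2^{-K(x',a')}\,\eps/4 .
\]
So with probability at least $1-\eps/4$ the search returns $\xi$. This also determines $k$, and hence all the $3N-k$ coins. Lemma~\ref{l:secret} with $L=3N$ gives, outside a further event of probability $\eps/2$,
\[
K(z\mid t^*)\ge a-k-e-O(1)=m-2e-O(1).\qedhere
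\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Give the parties independent inputs with weights $2^{-K(u)}$, and put
\[
q_j(t)=\sum_{u,z}2^{-K(u)}P_j(t,z\mid u),\qquad q(t)=\prod_{j=1}^sq_j(t).
\]
These functions are lower semicomputable, and $\sum_tq(t)\le1$ by~\eqref{e:product}. Hence $q(t)=O(2^{-K(t)})$.

Fix $t,z$ with $P(t,z)>0$, and define the integer $g$ by
\[
2^{-K(t)-g-1}<q(t)\le2^{-K(t)-g}.
\]
We have just seen that $g\ge-O(1)$. For each $j$ consider
\[
\nu_j(u,z'\mid t^*,g)=2^{K(t)+g}\;2^{-K(u)}P_j(t,z'\mid u)\prod_{i\ne j}q_i(t).
\]
The number $K(t)$ is a part of the condition, so $\nu_j$ is lower semicomputable. Its sum over $(u,z')$ is $2^{K(t)+g}q(t)$, which lies in $(1/2,1]$. Thus (K1) applies, and
\[
\nu_j(w_j,z\mid t^*,g)\ge\frac{2^{-K(w_j)}P_j(t,z\mid w_j)}{2q_j(t)} .
\]
Paying for a description of $g$, we obtain
\[
K(w_j,z\mid t^*)\le K(w_j)-\log P_j(t,z\mid w_j)+\log q_j(t)+O(\log(|g|+2)).
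\]
Now sum over $j$, using~\eqref{e:product} and $\log q(t)\le-K(t)-g$:
\[
\sum_jK(w_j,z\mid t^*)\le\sum_jK(w_j)-\log P(t,z)-K(t)-g+O(\log(|g|+2)).
\]
Since $g\ge-O(1)$, the last two terms together are bounded above by a constant. By~\eqref{e:submod} relative to $t^*$, the left side is at least $K(w,z\mid t^*)+(s-1)K(z\mid t^*)-O(1)$. Also $K(t)+K(w,z\mid t^*)\ge K(w,t,z)-O(1)$. Therefore
\[
P(t,z)\,2^{(s-1)K(z\mid t^*)}=O\Big(2^{\sum_jK(w_j)}\,2^{-K(w,t,z)}\Big).
\]
Summing over $(t,z)$ and using (K1) proves the inequality. The last claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eps}]
The idea is that $\log(1/\eps)$ bits must be revealed in order to tell pairs apart, and that with probability $\eps$ as many bits leak by chance.

Take the number $a\ge n-1$ and the set $X$ from Lemma~\ref{l:level}. Both are computable from $p$ and $O(1)$ bits, and $X^\circ=\{x\in X:K(x)=a\}$ contains at least $0.999|X|$ strings. On a pair $(x,x')\in X^2$ we run the protocol with inputs $(x,a)$ and $(x',a)$. These are the correct inputs when $x,x'\in X^\circ$.

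Call an execution \emph{successful} if the parties agree on a key with $K(z\mid t)\ge n-2e+c$. Assume, for a contradiction, that the success probability is at least $1-\eps$ on every pair from $X^\circ$ with mutual information at least $n-c$. The constructions below do not depend on $c$, and we take $c$ large. In particular, $\eps<0.01$ and the assumption covers all pairs $(x,x)$ with $x\in X^\circ$.

\emph{Step 1: a large set without confusion.} Call a pair of distinct strings from $X$ \emph{confusing} if the protocol halts on it with different outputs with probability greater than $\eps$. Enumerate the confusing pairs, and keep a pair whenever it has no string in common with those kept earlier. In a kept pair $(x,x')$, the string $x'$ is computable from $x$ and $O(1)$ bits. If both strings were in $X^\circ$, we would have $I(x:x')\ge n-O(1)$, contrary to the assumption. So at most $0.001|X|$ pairs are kept. Deleting their members from $X^\circ$ leaves a set $Y$ with $|Y|\ge0.998|X|$ that contains no confusing pair.

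Search for a time bound $T$ such that, on $(x,x)$ with $x$ uniform in $X$, the parties agree within $T$ steps each with probability greater than $0.9$. Let $A_x(t,z)$ and $B_x(t,z)$ be the $T$-bounded versions of the factors in~\eqref{e:product}, and let $P_x(t,z)=A_x(t,z)B_x(t,z)$. We have
\[
P_x(t,z)P_{x'}(t,z')=\big(A_x(t,z)B_{x'}(t,z')\big)\big(A_{x'}(t,z')B_x(t,z)\big).
\]
So the Cauchy--Schwarz inequality gives, for all $x,x'\in Y$, equal or not,
\begin{equation}\label{e:cs}
\sum_t\sum_{z\ne z'}\sqrt{P_x(t,z)P_{x'}(t,z')}\le\eps .
\end{equation}

\emph{Step 2: most executions are regular.} Give the triple $(x,t,z)$ the weight $P_x(t,z)/|X|$, and let $W(t,z)$ and $W(t)$ be the marginal weights. They form a finite computable table, whose total lies between $0.9$ and $1$. Put $\theta=2^{-(n-e+15)}$. A triple of positive weight is \emph{heavy} if $P_x(t,z)>\eps$, is \emph{rare} if $W(t,z)<\theta W(t)$, and is \emph{regular} if it is neither.

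By~\eqref{e:cs}, the heavy triples with $x\in Y$ and a given $t$ all have the same $z$. So those with $W(t,z)<W(t)/100$ weigh at most $0.01$ in total. The others have $K(z\mid t)=O(1)$. They are unsuccessful, and weigh at most $\eps$.

Let $R(t,z)$ be the weight of the rare triples $(x,t,z)$ with $x\in Y$. Put $R(t)=\sum_zR(t,z)$ and $R=\sum_tR(t)$. A rare triple has $P_x(t,z)<|X|\theta W(t)$, and hence
\[
\sum_{x\in Y}\sqrt{P_x(t,z)}\ge\frac{|X|\,R(t,z)}{\sqrt{|X|\theta W(t)}} .
\]
Summing~\eqref{e:cs} over $x,x'\in Y$, we get
\[
\eps|X|\theta\ge\sum_t\frac1{W(t)}\sum_{z\ne z'}R(t,z)R(t,z')\ge\sum_t\frac{R(t)^2}{W(t)}-\theta\ge R^2-\theta .
\]
Both $\eps|X|\theta$ and $\theta$ are at most $2^{-15}$, so $R<0.01$. The triples with $x\notin Y$ weigh at most $0.002$. Thus the regular triples weigh more than $0.8$. Consequently, for at least half of the $x\in X$, the regular triples have total $P_x$-probability at least $1/2$.

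\emph{Step 3: a leak by chance.} For each $t$ at most $1/\theta$ keys have $W(t,z)\ge\theta W(t)$. Split them into groups of size $J=2^{e-6}$, completing the last group with dummies. Select one member of each group, uniformly and independently. Let $Z_x$ be the sum of $P_x(t,z)$ over the regular triples whose key is selected for $t$.

For the strings $x$ found in Step 2, the mean $\mu$ of $Z_x$ is at least $1/(2J)=32\eps$. The selection events have nonpositive covariances and the summands are at most $\eps$, so the variance is at most $\eps\mu$. By Chebyshev's inequality, $Z_x>\eps$ with probability at least $7/8$. Hence some selection has $Z_x>\eps$ for at least a quarter of all $x\in X$. Take the first such selection. It is computable from $p$ and $O(1)$ bits, so every key selected for $t$ satisfies
\[
K(z\mid t)\le\log\frac1{\theta J}+O(1)=n-2e+O(1).
\]
Some $x\in X^\circ$ has $Z_x>\eps$. On $(x,x)$ the protocol is unsuccessful with probability greater than $\eps$, a contradiction.
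\end{proof}

\section{Secret key agreement for three or more parties}\label{s:multi}

Fix $\ell\ge2$. For $x=(x_1,\dots,x_\ell)$ let
\[
S(x)=\min\frac{K(x_{J_1})+\dots+K(x_{J_s})-K(x)}{s-1},
\]
where the minimum is over partitions of $[\ell]$ into $s\ge2$ nonempty parts. Up to $O(\log n)$, this is the key length found in~\cite[Section~5]{RZ19}. An \emph{accurate profile} of $x$ is an integer vector $\pi$ with $|\pi_V-K(x_V)|\le e$ for all nonempty $V\subseteq[\ell]$.

\begin{theorem}\label{t:multi}
\leavevmode
\begin{enumerate}
\item In every protocol with inputs $w=(w_1,\dots,w_\ell)$, and for every $d\ge0$, the parties agree on a key with $K(z\mid t^*)\ge S(w)+d$ with probability $O(2^{-d})$.
\item There is a one-round protocol with the following property. If party $j$ has the $n$-bit string $x_j$, and all parties have the same accurate profile of $x$, then with probability at least $1-\eps$ they agree on a key of length at least $S(x)-O(\log(1/\eps))$ and deficiency $O(\log(1/\eps))$.
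\end{enumerate}
\end{theorem}

When the profile is a part of $p$, we have $S(w)=S(x)+O(1)$ and the two bounds match. Lemma~\ref{l:fixed} shows that every tuple has a profile that is accurate when made public, provided that $e$ exceeds a constant.

\begin{proof}
For the first item, take an optimal partition, merge the parties in each part, and apply Theorem~\ref{t:upper}.

For the second item we use the omniscience scheme of~\cite{CN04,RZ19}, with padding. The parties compute from $\pi$ the first vector of nonnegative integers $(n_1,\dots,n_\ell)$ of minimum sum such that
\begin{equation}\label{e:sw}
\sum_{j\in V}n_j\ge\pi_{[\ell]}-\pi_{\bar V}\qquad\text{for all nonempty }V\subsetneq[\ell].
\end{equation}
Call this sum $\co(\pi)$, and let $m=\pi_{[\ell]}-\co(\pi)$. By Lemma~\ref{l:rates}, $m\ge S(x)-O(e)$. If $m<0$, the parties output the empty key. Assume that $m\ge0$.

Let $b$ be a large constant. A \emph{candidate} is a pair $(x',\pi')$, where $x'$ is a tuple of $n$-bit strings and the entries of $\pi'$ are at most $\ell n+be$ in absolute value, such that
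\[
K(x',\pi')\le\pi'_{[\ell]}+be,\qquad K(x'_V\mid x'_{\bar V},\pi')\le\pi'_{[\ell]}-\pi'_{\bar V}+be\quad\text{for all nonempty }V\subsetneq[\ell].
\]
Candidates can be enumerated. By (K2) and (K3), $(x,\pi)$ is a candidate. Put $k_j=n_j+2be$, and let $k'_j$ and $m'$ be the corresponding numbers for $\pi'$. Compute from $p$ a length $N$ that exceeds all these numbers and suffices to encode all candidates.

Party $j$ broadcasts a random hash $h_j$ and the first $k_j$ bits of $h_j(x_j,\pi)$, padded to length $N$ with fresh random bits. Party $1$ also broadcasts a random hash $h_0$. A candidate \emph{fits} if, for every $j\ge1$, the first $k'_j$ bits of $h_j(x'_j,\pi')$ agree with the $j$-th padded string. Its \emph{key} consists of the first $m'$ bits of $h_0(x',\pi')$. Party $j$ searches for a fitting candidate with $\pi'=\pi$ and $x'_j=x_j$, and outputs its key. Let $z$ be the key of $(x,\pi)$.

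There are two kinds of wrong candidates. In the first kind, $\pi'=\pi$ and $x'$ differs from $x$ exactly on a nonempty proper subset $V$. For a given $V$ there are at most $2^{\pi_{[\ell]}-\pi_{\bar V}+be}$ of these, and each fits with probability $2^{-\sum_{j\in V}k_j}$. By~\eqref{e:sw}, the probability that some candidate of this kind fits is at most $2^{\ell-be}$.

In the second kind, $(x'_j,\pi')\ne(x_j,\pi)$ for every $j$. Such a candidate has key $z$ only if $m'=m$. In that case it fits and has key $z$ with probability
\[
2^{-\sum_jk'_j-m'}=2^{-\pi'_{[\ell]}-2\ell be}\le2^{-K(x',\pi')-be}.
\]
These probabilities sum to at most $2^{-be}$.

So, for large $b$, with probability at least $1-\eps/2$ all parties output $z$, and $(x,\pi)$ is the only fitting candidate with key $z$. Then $x$ and all the coins are computable from $(t,z)$. Lemma~\ref{l:secret} with $k=\sum_jk_j$ gives $K(z\mid t^*)\ge K(x)-\co(\pi)-O(e)=m-O(e)$, outside a further event of probability $\eps/2$.
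\end{proof}

\section{The hypotheses are needed}\label{s:needed}

\subsection{The adversary must know the complexity of the transcript}

In this subsection and the next, the only public information is $n$.

\begin{theorem}\label{t:star}
There is a deterministic protocol, with inputs $x$ and $y$ alone, that has the following property. For every $n\ge8$ there are $n$-bit strings $x,y$ with $K(x,y)\ge2n-6$ on which the parties agree on a key $z$ with
\[
C(z\mid t,n)\ge|z|\ge\tfrac12\log n-2 .
\]
\end{theorem}

The mutual information of this pair, prefix or plain, is at most $O(1)$. Thus $t^*$ cannot be replaced by $t$ in Theorem~\ref{t:upper}, and the term $O(\log n)$ in~\cite[Theorem~4.2]{RZ19} is optimal.

\begin{proof}
Call a pair \emph{compressible} if $K(x,y)<2n-6$. This property is enumerable and holds for at most $1/64$ of all pairs. Let $M=2^d$ be the largest power of two with $2M^2\le n$. We identify the $d$-bit keys with the numbers $1,\dots,M$.

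The protocol has $M$ phases, and each phase uses the next $2M$-bit block of each input. The first $d+M$ bits of Alice's block are read as a pair $(s,u)\in[M]\times\zo^M$. Let $\tau$ be the transcript before the phase; it will contain all the earlier blocks. Both parties simulate the following process, which depends only on $\tau$ and $n$.

\emph{The process.} It builds disjoint subsets of $\zo^{2M}$, called \emph{strips}, one after another, until at least half of the values are used. To build a strip, set $G_1=\zo^M$ and perform steps $s=1,2,\dots$ as follows.
\begin{enumerate}
\item Add $2^s$ unused values to the strip and give them the label $s$. Fix a map $\gamma_s:\zo^M\to G_s$ with fibres of equal size.
\item For $g\in G_s$, the \emph{box} of $g$ is the set of input pairs consistent with $\tau$ in which Alice's block reads $(s,u)$ with $\gamma_s(u)=g$, and Bob's block is in this strip with label $s$. Let $t_g$ be the transcript $(\tau,\text{number of the strip},g,\text{``stop''})$.
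\item Wait until, for every $g\in G_s$, we have seen either that $C(s\mid t_g,n)<d$, in which case $g$ is \emph{marked}, or that all pairs in its box are compressible.
\item If at least half of $G_s$ is marked, let $G_{s+1}$ consist of $|G_s|/2$ marked elements and go on. Otherwise close the strip.
\end{enumerate}
Step $M+1$ is never reached, since an element $g\in G_{M+1}$ would have $C(s\mid t_g,n)<d$ for all $2^d$ keys $s$. So a strip has fewer than $2^{M+1}\le2^{2M-1}$ values, and there are always enough unused ones.

\emph{The phase.} Bob waits until his block enters a strip, with some label $s'$, and announces the number of the strip. Alice waits until this strip reaches her step $s$, and announces $g=\gamma_s(u)$. If $g\in G_{s'}$, Bob says ``stop'', Alice outputs $s$, and Bob outputs $s'$. If instead the process ends without using Bob's block, or the strip closes before step $s$, or $g\notin G_{s'}$, the party who sees this says so. Both then publish their blocks and start the next phase. After $M$ phases without a stop they output the empty string.

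\emph{Analysis.} Suppose that for some $\tau$ that occurs, the process waits forever at a step $s$. Then some $g$ has $C(s\mid t_g,n)\ge d$ and an incompressible pair in its box. On that pair the transcript is $t_g$ and both parties output $s$, as required.

Suppose instead that all these processes end. Fix $\tau$ and a strip closed at step $\sigma$. Measure sets of input pairs so that each value of Bob's block has mass $1$. For a value with label $s'$, the stopping pairs have mass less than $(\sigma-s'+2)/M$. Indeed, each $s$ with $s'\le s\le\sigma$ contributes $1/M$, and each $s<s'$ contributes $2^{s-s'}/M$. So the stopping pairs of the strip have mass at most
\[
\sum_{s'\le\sigma}2^{s'}\,\frac{\sigma-s'+2}{M}\le\frac{6\cdot2^\sigma}{M}.
\]
They include the boxes of step $\sigma$, which have total mass $2^\sigma/M$, and more than half of these boxes contain only compressible pairs. Thus at least $1/12$ of the stopping pairs are compressible.

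The strip has mass less than $2^{\sigma+1}$, and the strips cover at least half of Bob's values. Hence each phase stops at least a fraction $1/(4M)$ of the pairs that reach it. In total, a fraction at least $1-(1-\frac1{4M})^M>1/5$ of all pairs stop. So more than $1/60$ of all pairs are compressible, a contradiction.
\end{proof}

\subsection{The parties need side information}

\begin{theorem}\label{t:side}
Suppose that a protocol satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] Its inputs are $x^*,y^*$, and it halts with probability at least $1/2$ on every pair of $n$-bit strings.
\item[(b)] Its inputs are $x,y$, and it halts with probability at least $1/2$ on every pair of $n$-bit strings with $I(x:y)\ge n/3$.
\end{enumerate}
Then for every large $n$ there is a pair with $I(x:y)\ge n/2-O(1)$ on which, with probability at least $1/4$, it halts either with different outputs or with a key such that $K(z\mid t)=O(1)$.
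\end{theorem}

Case (a) covers protocols that are meant to work on all pairs without being given $m$. It also shows that the protocol of Theorem~\ref{t:lower} cannot be made to halt on all inputs. Case (b) covers protocols that are given $m=\lfloor n/3\rfloor$ but no complexities.

\begin{proof}
We first find a set $X$, computable from $n$ and $O(1)$ bits, such that the protocol halts with probability greater than $0.4$ on a uniformly random pair from $X^2$. In case (a), take $X$ and $a$ from Lemma~\ref{l:level}, and give both parties the number $a$. In case (b), choose $w,u,v$ at random with $|w|=\lfloor n/2\rfloor$ and $|u|=|v|=\lceil n/2\rceil$. With probability at least $0.9$ we have $I(wu:wv)\ge n/2-O(1)$. So a search finds a $w$ for which the set $X$ of all $n$-bit extensions of $w$ has the required property.

Find a time bound $T$ within which the halting probability already exceeds $0.4$. Let $A(t,z)$ and $B(t,z)$ be the $T$-bounded factors in~\eqref{e:product}, averaged over $X$, and let $A(t)=\sum_zA(t,z)$. Call $z$ \emph{popular} for $t$ if $A(t,z)\ge A(t)/100>0$. A popular key has $K(z\mid t)=O(1)$. The parties agree within time $T$ on an unpopular key with probability at most $\sum_{t,z}A(t)B(t,z)/100\le0.01$.

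So with probability greater than $0.39$ the execution is \emph{bad}: it ends within time $T$ with different outputs or with a popular key. Split $X^2$ into $|X|$ perfect matchings, and take the first one on which the average probability of a bad execution exceeds $0.39$. On more than $1/6$ of its edges this probability is at least $1/4$. One of these edges $(x,y)$ has $K(x)=K(y)=a$ in case (a), or $K(y)\ge n/2-O(1)$ in case (b). The matching is computable from $n$ and $O(1)$ bits, so $I(x:y)=K(y)-O(1)$.
\end{proof}

\subsection{The parties need random bits}

Here we use the setting of~\cite{RZ19}. Complexities are plain and have no implicit condition, and each party receives the exact \emph{plain profile} $(C(x_V))_V$. The difficulty is that this profile is not computable and might serve as a substitute for coins. We therefore defeat all the possible profiles at once.

\begin{theorem}\label{t:random}
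There is an absolute constant $c$ with the following property. Let $\Pi$ be a two-party protocol for $n$-bit strings that has a description of $s$ bits given $n$, and in which the parties receive random strings of fixed lengths with sum $r$. Put $\lambda=r+s+1$ and $D=2^r(c\lambda)^3$. Then there is an $(O(\lambda+\log n),O(\lambda))$-stochastic pair with $C(x)+C(y)-C(x,y)\ge n-c\lambda$ such that, in every execution on it in which the parties agree,
\[
C(z\mid t)\le n-\frac n{D+1}+O(\lambda+\log n).
\]
\end{theorem}

So a uniform deterministic protocol ($r=0$, $s=O(1)$) loses $\Omega(n)$ bits on some stochastic pair. A deterministic protocol with $s=O(\log n)$ loses $\Omega(n/\log^3n)$ bits on some pair. A uniform protocol with logarithmic loss needs $r\ge\log n-O(\log\log n)$ random bits, so the $O(\log n)$ coins used in~\cite{RZ19} are optimal in order.

\begin{proof}
Fix the coins, and fix a profile whose three entries are within $c\lambda/3$ of $n$. The possible choices give at most $D$ deterministic protocols. List them as $\Pi_1,\dots,\Pi_D$, with repetitions if necessary. Let $\gamma=\lfloor n/(D+1)\rfloor-2\lceil\log D\rceil-2$. If $\gamma<0$, the theorem holds trivially for $x=y$ incompressible. Otherwise $(D2^\gamma)^{D+1}\le2^n/(4D)$.

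We build matchings $M_0,M_1,\dots$ on $\zo^n\times\zo^n$. The matching $M_j$ is partitioned into at most $(D2^\gamma)^j$ \emph{cells}, and each cell has $j$ distinct \emph{spent} indices. Let $A$ and $B$ be the sets of left and right ends of the edges in a cell. For each spent index $i$ of the cell we maintain two conditions:
\begin{itemize}
\item under $\Pi_i$, each $x\in A$ agrees with at most $2^\gamma$ strings $y\in B$;
\item under $\Pi_i$, the parties agree on no edge of the cell.
\end{itemize}
We start with $M_0=\{(x,x):x\in\zo^n\}$, as a single cell.

\emph{Stage $j$.} Run all the $\Pi_i$ on all edges of $M_j$ in parallel, and record the executions that end in agreement. Suppose that $\Pi_i$ ends on an edge with transcript $t$ and key $z$. We say that $(i,t)$ \emph{serves} this edge if at least $2^{n-\gamma}$ earlier records of $\Pi_i$ have transcript $t$, and fewer than $2^\gamma$ of them have both transcript $t$ and key $z$. The stage ends when at most $2^n/(4D)$ edges remain unserved.

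At that point discard the unserved edges. Split each cell according to the first pair $(i,t)$ that served the edge, and declare $i$ spent in the new cell. By the second condition $i$ was not spent before. For each $i$ at most $2^\gamma$ transcripts serve any edge, so a cell splits into at most $D2^\gamma$ parts.

Consider a new cell, with sides $A$ and $B$. By~\eqref{e:product}, $\Pi_i$ has transcript $t$ on all of $A\times B$, and there each party's output depends only on its own input. Each key occurs on at most $2^\gamma$ edges of the cell. So the first condition holds for $i$, and it is inherited for the older indices. A random bijection from $A$ to $B$ therefore has, on average, at most $D2^\gamma$ edges that agree under some spent protocol. Replace the edges of the cell by the first bijection with at most that many such edges, and delete those edges. This restores the second condition and defines $M_{j+1}$.

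\emph{Some stage never ends.} A stage $j<D$ discards at most $2^n/(4D)$ edges and deletes at most $(D2^\gamma)^{j+2}\le2^n/(4D)$ edges. So $|M_j|\ge2^{n-1}$ for all $j\le D$. In $M_D$ every index is spent and no edge can be served. Hence some stage $j\le D$ never ends, and more than $2^n/(4D)$ edges of $M_j$ are never served. Choose one of them, $(x,y)$, with $C(x),C(y)\ge n-O(\log D)$.

The matching $M_j$ is computable from $n$ and $O(\lambda+\log c)$ bits, where the hidden constant is absolute. Thus $(x,y)$ is stochastic as claimed, and all three entries of its profile are within $O(\lambda+\log c)$ of $n$. For large $c$ this is at most $c\lambda/3$. So every execution on $(x,y)$ with the true profile is an execution of some $\Pi_i$.

Suppose that it ends in agreement, with transcript $t$ and key $z$. The edge was not served. So either it is among the first $2^{n-\gamma}$ records of $\Pi_i$ with transcript $t$, or $(t,z)$ is one of the at most $2^{n-\gamma}$ pairs that occur in $2^\gamma$ or more records of $\Pi_i$. Both lists can be enumerated. In either case $C(z\mid t)\le n-\gamma+O(\lambda+\log n)$.
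\end{proof}

The positive half of the conjecture becomes true if the protocol may have short advice that depends on $n$ and on the constant in the definition of stochasticity. Below, $S(x)$ may be computed with plain complexities, which changes it by $O(\log n)$.

\begin{proposition}\label{p:det}
Fix $\ell$ and $b$. For every large $n$ there is a deterministic one-round protocol, with a description of $O(\log n)$ bits, that has the following property. On every $(b\log n,b\log n)$-stochastic $\ell$-tuple $x$ of $n$-bit strings, given its plain profile, the parties agree on a key with $|z|\ge S(x)-O(\log n)$ and $C(z\mid t)\ge|z|-O(\log n)$.
\end{proposition}
\begin{proof}
The description contains the number of halting programs of length at most $b\log n$. From it and the profile $\pi$, the parties compute all sets of size at most $2^{\pi_{[\ell]}}n^b$ listed by these programs. Let $G$ be the set of tuples of $n$-bit strings in their union. Then $x\in G$, $C(G)=O(\log n)$ and $|G|\le2^{\pi_{[\ell]}}n^{O(1)}$.

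For a large constant $b'$, let $G'$ consist of the tuples $x'\in G$ such that, for each nonempty $V\subsetneq[\ell]$, at most $2^{\pi_{[\ell]}-\pi_{\bar V}}n^{b'}$ tuples of $G$ coincide with $x'$ on $\bar V$. Then $x\in G'$. Otherwise some $x_{\bar V}$ would belong to a list of complexity $O(\log n)$ with at most $2^{\pi_{\bar V}}n^{O(1)-b'}$ elements, contradicting $C(x_{\bar V})=\pi_{\bar V}$.

Take the numbers $n_j$ from~\eqref{e:sw}, and let $m=\max(0,\pi_{[\ell]}-\co(\pi))$. Lemma~\ref{l:rates}, with $e=O(\log n)$, gives $m\ge S(x)-O(\log n)$. Consider functions $h_j$ from strings to $n_j+\lceil c\log n\rceil$ bits, and $h_0$ from tuples to $m$ bits. Call $x'\in G'$ \emph{spoiled} if some other $x''\in G$ has $h_j(x''_j)=h_j(x'_j)$ for all $j\ge1$, and either shares a coordinate with $x'$ or has $h_0(x'')=h_0(x')$.

For random functions, the union bound shows that $x'$ is spoiled with probability at most $n^{O(1)-c}$. The parties take the first choice of functions that spoils at most $n^{O(1)-c}|G|$ tuples. For a large constant $c$ the spoiled tuples have complexity less than $\pi_{[\ell]}$, so $x$ is not spoiled. Party $j$ broadcasts $h_j(x_j)$, recovers $x$ by searching $G$, and outputs $z=h_0(x)$. Since $x$ is computable from $(t,z)$ and $O(\log n)$ bits, $C(z\mid t)\ge\pi_{[\ell]}-\co(\pi)-O(\log n)$. If $m=0$ the secrecy condition is trivial, and otherwise this is the required bound.
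\end{proof}

\section{Several technical lemmas}\label{s:tech}

\begin{lemma}\label{l:level}
There are an integer $a\ge n-1$ and a set $X\subseteq\zo^n$, both computable from $p$ and $O(1)$ bits, such that $|X|=\Omega(2^n)$ and $K(x)=a$ for at least $0.999|X|$ of the strings $x\in X$.
\end{lemma}
\begin{proof}
At least half of the $n$-bit strings have $n-1\le K(x)\le n+O(1)$. So some value $a$ in this range is taken by at least $\rho2^n$ strings, where $\rho>0$ is a rational constant. Let $\delta=\rho/2000$. With $O(1)$ bits we specify $a-n$ and the sizes of the sets $\{x\in\zo^n:K(x)\le a\}$ and $\{x\in\zo^n:K(x)\le a-1\}$, rounded down to multiples of $\delta2^n$. Enumerate the two sets until these sizes are reached, and let $X$ be the difference of the enumerated parts. It misses at most $\delta2^n$ strings of complexity $a$, and contains at most $\delta2^n$ other strings.
\end{proof}

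The next lemma is one half of the partition formula for omniscience; see~\cite{CAE15}. We give the standard uncrossing proof, because $K$ is only approximately submodular.

\begin{lemma}\label{l:rates}
If $\pi$ is an accurate profile of $x$, then $\pi_{[\ell]}-\co(\pi)\ge S(x)-O(e)$.
\end{lemma}
\begin{proof}
For nonempty $V$ let $h(V)=K(x_V)+c|V|(2\ell-|V|)$. If the constant $c$ is large, then $h$ is nondecreasing and, by (K4), $h(U)+h(V)\ge h(U\cup V)+h(U\cap V)$ whenever $U\cap V\ne\emptyset$. Define $\sigma$ like $S(x)$, with $h$ in place of $K$. Then $\sigma=S(x)+O(1)$.

Take a real vector $\rho$ that is coordinatewise maximal subject to $\rho(U):=\sum_{j\in U}\rho_j\le h(U)-\sigma$ for all nonempty $U$. Every index lies in a set for which this constraint is tight. By submodularity, the union of two intersecting tight sets is tight. So the maximal tight sets $J_1,\dots,J_s$ partition $[\ell]$, and
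\[
\rho([\ell])=\sum_i\big(h(J_i)-\sigma\big)\ge h([\ell])-\sigma .
\]
The inequality is trivial for $s=1$ and follows from the definition of $\sigma$ for $s\ge2$. Hence $\rho([\ell])=h([\ell])-\sigma$, and $\rho(V)\ge h([\ell])-h(\bar V)\ge0$ for every nonempty $V\subsetneq[\ell]$. Rounding each $\rho_j$ up and adding $O(e)$ gives a solution of~\eqref{e:sw} with sum $K(x)-S(x)+O(e)$.
\end{proof}

\begin{lemma}\label{l:fixed}
For every $\ell$-tuple $x$ there is an integer vector $\pi$ with $|\pi_V-K(x_V\mid\pi)|=O(1)$ for all nonempty $V$.
\end{lemma}
\begin{proof}
Let $F(\pi)=(K(x_V\mid\pi))_V$. In the maximum norm, $\|F(\pi)-F(\pi')\|\le c\log(\|\pi-\pi'\|+2)$ for a constant $c$. So when we iterate $F$, the distance between consecutive vectors decreases strictly until it falls below a constant.
\end{proof}

\section{Final comments}

Our protocol pays for its precision in other resources. It uses $O(n+\log(1/\eps))$ random bits and as much communication, whereas the protocol of~\cite{RZ19} uses $O(\log(n/\eps))$ random bits and sends $C(x\mid y)+O(\log(n/\eps))$ bits. Neither protocol is time-efficient.

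\begin{openq}
Can Theorem~\ref{t:lower} be proved with $O(\log(n/\eps))$ random bits?
\end{openq}

\begin{openq}
For three or more parties we have determined the loss only up to $O(\log(1/\eps))$. What is the optimal coefficient of $\log(1/\eps)$?
\end{openq}

\begin{openq}
The protocol in Theorem~\ref{t:star} has $\Theta(\sqrt n)$ rounds. Can $t^*$ be replaced by $t$ in Theorem~\ref{t:upper} when the number of rounds is bounded?
\end{openq}

\begin{thebibliography}{BJKS04}

\bibitem[AC93]{AC93}
R.~Ahlswede and I.~Csisz\'ar.
Common randomness in information theory and cryptography I: Secret sharing.
\emph{IEEE Trans. Inform. Theory}, 39(4):1121--1132, 1993.

\bibitem[BJKS04]{BJKS04}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
\emph{J. Comput. Syst. Sci.}, 68(4), 2004.

\bibitem[BS14]{BS14}
B.~Bauwens and A.~Shen.
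Complexity of complexity and strings with maximal plain and prefix Kolmogorov complexity.
\emph{J. Symbolic Logic}, 79(2), 2014.

\bibitem[BZ23]{BZ23}
B.~Bauwens and M.~Zimand.
Universal almost optimal compression and Slepian--Wolf coding in probabilistic polynomial time.
\emph{J. ACM}, 2023. arXiv:1911.04268.

\bibitem[CAE+15]{CAE15}
C.~Chan, A.~Al-Bashabsheh, J.~B. Ebrahimi, T.~Kaced, and T.~Liu.
Multivariate mutual information inspired by secret-key agreement.
\emph{Proc. IEEE}, 103(10):1883--1913, 2015.

\bibitem[CN04]{CN04}
I.~Csisz\'ar and P.~Narayan.
Secrecy capacities for multiple terminals.
\emph{IEEE Trans. Inform. Theory}, 50(12):3047--3061, 2004.

\bibitem[CR23]{CR23}
G.~Caillat-Grenier and A.~Romashchenko.
Spectral approach to the communication complexity of multi-party key agreement.
arXiv:2305.01355, 2023.

\bibitem[CRZ24]{CRZ24}
G.~Caillat-Grenier, A.~Romashchenko, and R.~Zyavgarov.
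Common information in well-mixing graphs and applications to information-theoretic cryptography.
arXiv:2405.05831, 2024.

\bibitem[G\'ac74]{Gac74}
P.~G\'acs.
On the symmetry of algorithmic information.
\emph{Soviet Math. Dokl.}, 15, 1974.

\bibitem[GR20]{GR20}
E.~G\"urp{\i}nar and A.~Romashchenko.
Communication complexity of the secret key agreement in algorithmic information theory.
\emph{MFCS}, 2020. arXiv:2004.13411.

\bibitem[GTV01]{GTV01}
P.~G\'acs, J.~Tromp, and P.~Vit\'anyi.
Algorithmic statistics.
\emph{IEEE Trans. Inform. Theory}, 47(6), 2001.

\bibitem[LA18]{LA18}
C.~T. Li and V.~Anantharam.
One-shot variable-length secret key agreement approaching mutual information.
arXiv:1809.01793, 2018.

\bibitem[Lev84]{Lev84}
L.~A. Levin.
Randomness conservation inequalities; information and independence in mathematical theories.
\emph{Information and Control}, 61(1), 1984.

\bibitem[Mau93]{Mau93}
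U.~M. Maurer.
Secret key agreement by public discussion from common information.
\emph{IEEE Trans. Inform. Theory}, 39(3):733--742, 1993.

\bibitem[Rom25]{Rom25}
A.~Romashchenko.
Algebraic barriers to halving algorithmic information quantities in correlated strings.
arXiv:2504.14408, 2025.

\bibitem[RZ19a]{RZ19}
A.~Romashchenko and M.~Zimand.
An operational characterization of mutual information in algorithmic information theory.
\emph{J. ACM}, 66(5), 2019. Numbering refers to arXiv:1710.05984.

\bibitem[RZ19b]{RZ19b}
A.~Romashchenko and M.~Zimand.
On a conditional inequality in Kolmogorov complexity and its applications in communication complexity.
arXiv:1905.00164, 2019.

\bibitem[SUV17]{SUV17}
A.~Shen, V.~Uspensky, and N.~Vereshchagin.
\emph{Kolmogorov Complexity and Algorithmic Randomness}.
American Mathematical Society, 2017.

\bibitem[TW15]{TW15}
H.~Tyagi and S.~Watanabe.
Converses for secret key agreement and secure computing.
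\emph{IEEE Trans. Inform. Theory}, 2015. arXiv:1404.5715.

\bibitem[Zim20]{Zim20}
M.~Zimand.
Secret key agreement from correlated data, with no prior information.
\emph{STACS}, 2020. arXiv:1910.03757.

\end{thebibliography}

\end{document}
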